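\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\title[Uniqueness of the monomer-dimer ground state]{A Short Proof of Uniqueness for the Ground State of the Disordered Monomer-Dimer Model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krishnan and Ray proved that the ground states of the disordered monomer-dimer model on growing tori converge in law, jointly with the weights, to a measurable function of the weights. We give a short proof of their theorem. It compares optimal matchings of finite sets, and its only probabilistic tools are linearity of expectation and Fubini's theorem. It also shows that the convergence is almost sure, and that $\Z^d$ almost surely has exactly one ground state.
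\end{abstract}

\maketitle

\section{Introduction}

A basic question about a disordered system at zero temperature is whether the disorder alone determines the ground state near the origin, or whether a distant boundary can still affect it. The question is notoriously hard for short range spin glasses \cite{NS}. For the disordered \textbf{monomer-dimer model} with periodic boundary conditions it was answered, in every dimension, by Krishnan and Ray \cite{KR}. This article gives an elementary proof of their result.

Let $\Sigma$ consist of the vertices and nearest neighbor edges of $\Z^d$, each regarded as a set of one or two vertices. A \textbf{matching} of $A\subseteq\Z^d$ is a partition of $A$ into elements of $\Sigma$. Its pieces are called \textbf{monomers} or \textbf{dimers} according to their size. Given real weights $\bJ=(J_x)_{x\in\Sigma}$, a finite collection $F\subset\Sigma$ has weight
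\[
H(F):=\sum_{x\in F}J_x .
\]
A matching is a \textbf{ground state} if no finite collection of its pieces can be replaced by a lighter matching of the same vertices. For finite $A$ this just means that its weight is minimal. The same definitions apply on a torus.

We take the weights to be i.i.d., and assume the following about their common law:
\begin{equation}\label{eq:A}
\text{it has no atoms, and its support contains a half-line }(\beta,\infty).
\end{equation}
The \emph{good} distributions of \cite[Definition 3.1]{KR} have a density which is positive on a half-line, so they all satisfy \eqref{eq:A}. We will not need the continuity and integrability conditions in that definition.

For $n\ge3$, identify the vertices of the torus $(\Z/n\Z)^d$ with $(-n/2,n/2]^d\cap\Z^d$. Each vertex keeps its weight, and the torus edge leaving $v$ in the coordinate direction $\mathbf e_i$ gets the weight $J_{\{v,v+\mathbf e_i\}}$. Let $M_n\in\{0,1\}^\Sigma$ be the periodic extension of the ground state of this torus. The main theorem of \cite{KR} is the following statement, for good distributions.

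\begin{thm}\label{thm:main}
Assume \eqref{eq:A}. As $n\to\infty$, the pair $(\bJ,M_n)$ converges weakly to a pair $(\bJ,M)$ in which $M$ is a measurable function of $\bJ$.
\end{thm}

We obtain this by treating all boundary conditions at once. Since there are no atoms, almost surely every finite $A\subset\Z^d$ has a unique ground state, which we denote by $M_A$. Let $B_K:=[-K,K]^d\cap\Z^d$. Call $x\in\Sigma$ \textbf{settled} if, for some $K$, the indicator $\one\{x\in M_A\}$ takes the same value for all finite $A\supseteq B_K$. Define
\begin{equation}\label{eq:M}
M:=\{x\in\Sigma:\ \text{for some $K$, we have $x\in M_A$ for all finite $A\supseteq B_K$}\}.
\end{equation}

\begin{thm}\label{thm:strong}
Assume \eqref{eq:A}. Almost surely, every $x\in\Sigma$ is settled, $M_n\to M$ pointwise, and $M$ is the unique ground state of $\Z^d$.
\end{thm}

There are only countably many finite sets $A$, so \eqref{eq:M} is a measurable function of $\bJ$. Almost sure convergence implies weak convergence, and thus Theorem~\ref{thm:main} follows from Theorem~\ref{thm:strong}.

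\begin{rem}
The introduction of \cite{KR} asks for the total number of ground states of $\Z^d$, whether or not they arise from tori. Theorem~\ref{thm:strong} says that this number is one. We do not revisit the perturbation theorem or the central limit theorem of \cite{KR}.
\end{rem}

At positive temperature, the absence of a phase transition is due to Heilmann and Lieb \cite{HL}. Van den Berg \cite{vdB} proved the decay of boundary effects by following the paths along which two configurations disagree, and Lam and Sen \cite{LS1} applied his method to the disordered model. At zero temperature, the cavity recursion has been used to prove correlation decay on sparse random graphs with exponential weights \cite{GNS}, on bounded degree trees and graphs of degree at most three with exponential weights \cite{LS2}, and on unimodular Galton--Watson trees \cite{KL}. These zero temperature results do not cover $\Z^d$ for $d\ge2$.

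The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. Following Newman and Stein \cite{NS}, it superimposes two subsequential limits and excludes infinite paths of disagreement. One-ended paths are excluded by a Burton--Keane count \cite{BK}. Most of the work goes into bi-infinite paths, which require metastates with their excited states, flexibilities, mass transport, and an absolutely continuous modification of the weights along a path. In our proof neither subsequential limits nor infinite paths appear.

Several of our ingredients have earlier sources. Lemma~\ref{lem:add} is a form of the classical monotonicity of the assignment problem, which goes back to Shapley \cite{Sh}. Comparison with two extremal boundary conditions is familiar from the random field Ising model \cite{AW}. The energy differences in \eqref{eq:c} are, up to sign, the usual cavity variables or bonuses \cite{AS,GNS,LS2}. From \cite{KR} we take the idea of handling monomers first by comparing surface with volume, as well as the use of inaccessible edges and gauge invariance. That paper also deduces convergence of energy differences from convergence of ground states \cite[Lemma 6.4]{KR}, as a consequence of its main theorem. Our point is that convergence of the monomers alone forces the cavity variables to converge, and that these in turn determine the dimers.

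\subsection{Outline of the proof}
Give a monomer the charge $+1$ on an even vertex and $-1$ on an odd one. Adding an even vertex to the domain, or deleting an odd one, raises the charge of the ground state at exactly one vertex. So all boundary conditions on a box lie between two extremal ones, and the number of vertices at which these two have different charges is at most the size of the boundary. It follows that every vertex is settled.

The piece covering a vertex $v$ is decided by the $2d+1$ weights at $v$ together with $2d$ cavity variables, which are independent of those weights. If a cavity variable oscillated as the domain grew, then with positive probability the weights at $v$ would make a monomer at $v$ keep appearing and disappearing. Hence the cavity variables converge, and so does the piece covering $v$.

\subsection{Outline of the paper}
Section~\ref{sec:finite} contains the deterministic part of the argument. In Section~\ref{sec:unique} we prove Theorem~\ref{thm:strong} and then record two extensions. Section~\ref{sec:open} lists open questions.

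\subsection*{Notations}
For finite $A$, we write $H_A:=H(M_A)$, and $\partial A$ for the set of vertices outside $A$ with a neighbor in $A$. The parity of a vertex is $\eps(v):=(-1)^{v_1+\dots+v_d}$. The set $N(v)\subset\Sigma$ consists of $v$ and its $2d$ incident edges.

\section{Perturbation of the Domain on Finite Graphs}\label{sec:finite}

In this section the weights are fixed, and we assume only that every finite set has a unique ground state. The definition of a ground state gives the following \textbf{restriction property}: finitely many pieces of any ground state, with union $A$, form the matching $M_A$. In particular, if a ground state covers a finite set $B$, then
\begin{equation}\label{eq:restrict}
\text{its pieces meeting $B$ form $M_A$, for some $A$ with }B\subseteq A\subseteq B\cup\partial B .
\end{equation}

For finite $A$, define the \textbf{charge} $s_A:\Z^d\to\{-1,0,1\}$ by
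\[
s_A(v):=\eps(v)\,\one\{v\text{ is a monomer of }M_A\}.
\]

\begin{lem}\label{lem:add}
Let $A$ be finite, let $z\notin A$, and put $A':=A\cup\{z\}$. Then there is a vertex $w$ such that
\[
s_{A'}-s_A=\eps(z)\,\one_{\{w\}} .
\]
\end{lem}

\begin{proof}
Superimpose the dimers of $M_A$ and $M_{A'}$. Every vertex lies in at most one dimer of each, and $z$ lies in no dimer of $M_A$. So the component of $z$ is a path $P=(z_0,\dots,z_k)$ with $z_0=z$ and $k\ge0$, whose edges belong alternately to $M_{A'}$ and $M_A$, beginning with $M_{A'}$.

The set $A\setminus P=A'\setminus P$ is a union of pieces of either matching. By the restriction property, the two matchings agree there. On $P$, the only monomer of either matching is $w:=z_k$. It belongs to $M_{A'}$ alone if $k$ is even, and to $M_A$ alone if $k$ is odd. Therefore $s_{A'}-s_A=(-1)^k\eps(w)\one_{\{w\}}$. Parity alternates along $P$, so $(-1)^k\eps(w)=\eps(z)$.
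\end{proof}

\begin{lem}\label{lem:count}
A box $B=B_K$ contains at most $|\partial B|$ vertices which are not settled.
\end{lem}

\begin{proof}
Let $B^{\pm}:=B\cup\{z\in\partial B:\eps(z)=\pm1\}$. By a \emph{move} we mean adding an even vertex to a set or deleting an odd vertex from it. By Lemma~\ref{lem:add}, a move raises the charge at one vertex and leaves it unchanged elsewhere. We can pass from $B^-$ to $B^+$ in $|\partial B|$ moves, so the set
\[
U:=\{v:\ s_{B^-}(v)\ne s_{B^+}(v)\}
\]
has at most $|\partial B|$ elements.

If $B\subseteq A\subseteq B\cup\partial B$, then moves lead from $B^-$ to $A$, and from $A$ to $B^+$. Hence
\[
s_{B^-}\le s_A\le s_{B^+}.
\]
For $v\in B\setminus U$, the indicator $\one\{v\in M_A\}$ is therefore the same for all such $A$. By \eqref{eq:restrict} it is the same for all finite $A\supseteq B$, so $v$ is settled.
\end{proof}

\section{Proof of Uniqueness}\label{sec:unique}

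We now return to i.i.d.\ weights satisfying \eqref{eq:A}.

\begin{lem}\label{lem:monomer}
Almost surely, every vertex is settled.
\end{lem}

\begin{proof}
Being settled does not depend on where the boxes $B_K$ are centered. By translation invariance, the probability $q$ that a vertex is not settled is thus the same for all vertices. Taking expectations in Lemma~\ref{lem:count} gives
\[
q\le\frac{|\partial B_K|}{|B_K|}=\frac{2d}{2K+1}
\]
for every $K$. So $q=0$.
\end{proof}

\subsection{From monomers to dimers}
Fix a vertex $v$, and let $\cF$ be the $\sigma$-field generated by $(J_x)_{x\notin N(v)}$. For a finite set $A$ containing $v$ and its neighbors, define the \textbf{cavity variables}
\begin{equation}\label{eq:c}
c_A(x):=H_{A\setminus x}-H_{A\setminus\{v\}},\qquad x\in N(v).
\end{equation}
They are $\cF$-measurable, because neither set on the right contains $v$, and $c_A(v)=0$. The lightest matching of $A$ which uses $x$ has weight $J_x+H_{A\setminus x}$. Consequently,
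\begin{equation}\label{eq:argmin}
\text{the piece of $M_A$ covering $v$ is the unique minimizer of $J_x+c_A(x)$ over $x\in N(v)$.}
\end{equation}
Adding a monomer at $u$ to a matching of $A\setminus\{u,v\}$ gives a matching of $A\setminus\{v\}$, so
\begin{equation}\label{eq:lower}
c_A(\{u,v\})\ge -J_u\qquad\text{for every neighbor $u$ of $v$.}
\end{equation}
Finally, put
\[
\lc(x):=\lim_{K\to\infty}\ \inf_{A\supseteq B_K}c_A(x),\qquad
\uc(x):=\lim_{K\to\infty}\ \sup_{A\supseteq B_K}c_A(x),
\]
where $A$ ranges over finite sets. These are $\cF$-measurable, and by \eqref{eq:lower} they take values in $(-\infty,\infty]$.

\begin{lem}\label{lem:cavity}
For every edge $e\in N(v)$, almost surely $\lc(e)=\uc(e)$.
\end{lem}

\begin{proof}
Let $\cE$ be the event that
\begin{gather}
\lc(e)<J_v-J_e<\uc(e),\label{eq:E1}\\
J_f-J_v>J_u\quad\text{for every edge $f=\{u,v\}$ other than $e$.}\label{eq:E2}
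\end{gather}
On $\cE$, the bounds \eqref{eq:lower} and \eqref{eq:E2} give $J_f+c_A(f)>J_v$ for all edges $f\ne e$ at $v$. By \eqref{eq:argmin}, $v$ is then a monomer of $M_A$ exactly when $J_v-J_e<c_A(e)$. By \eqref{eq:E1}, however large $K$ is, this inequality holds for some $A\supseteq B_K$ and fails for another. So $v$ is not settled on $\cE$, and Lemma~\ref{lem:monomer} gives $\Prob(\cE)=0$.

Now condition on $\cF$, and suppose that $\lc(e)<\uc(e)$. Then \eqref{eq:E1} and \eqref{eq:E2} say that the vector $(J_x)_{x\in N(v)}$ lies in a certain nonempty open subset of $\R^{N(v)}$. This subset is invariant under adding the same constant to all coordinates, so it contains an open cube inside $(\beta,\infty)^{N(v)}$. The coordinates are i.i.d.\ and independent of $\cF$, so by \eqref{eq:A} the cube has positive probability. Thus $\Prob(\cE\mid\cF)>0$ on the event $\{\lc(e)<\uc(e)\}$, which must therefore be null.
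\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix $v$. By Lemma~\ref{lem:cavity}, almost surely each quantity $J_x+c_A(x)$ in \eqref{eq:argmin} converges to $J_x+\lc(x)\in(-\infty,\infty]$ as $A$ exhausts $\Z^d$. The limit for $x=v$ is $J_v$, which is finite. Given $\cF$, the finite limits are independent and have no atoms, so they are almost surely distinct. Hence one element $x^*\in N(v)$ has a strictly smallest limit. By \eqref{eq:argmin}, for $K$ large enough, $x^*$ is the piece of $M_A$ covering $v$ for every finite $A\supseteq B_K$. Since $v$ was arbitrary, almost surely every element of $\Sigma$ is settled and $M$ is a matching of $\Z^d$. Any finite collection of pieces of $M$ is contained in some $M_A$, so $M$ is a ground state.

Now fix $x\in\Sigma$. Choose $K$ such that $x\subseteq B_K$ and $\one\{x\in M_A\}=\one\{x\in M\}$ for all finite $A\supseteq B_K$. By \eqref{eq:restrict} with $B=B_K$, every ground state of $\Z^d$ agrees with $M$ at $x$. For $n\ge2K+4$, the torus and $\Z^d$ induce the same weighted graph on $B_{K+1}$, and this graph contains every piece meeting $B_K$. So \eqref{eq:restrict} holds for the torus ground state too, and $M_n$ agrees with $M$ at $x$. This proves both uniqueness and convergence.
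\end{proof}

\subsection{Generalizations}
The proof is now complete. The support condition in \eqref{eq:A} entered only through Lemma~\ref{lem:cavity}, and it is enough to prove that lemma for the edges which can compete in \eqref{eq:argmin}. This extends Theorem~\ref{thm:strong} in two directions.

\begin{rem}[Arbitrary monomer weights]
Suppose the edge weights are i.i.d.\ without atoms and their support is the closure of $(\beta,\infty)$, where $\beta\ge-\infty$. Then the vertex weights may be an independent i.i.d.\ family with any law, for instance constant as in \cite[Section 6.4]{KR}. Finite ground states are still unique, since distinct matchings of a set differ in some dimer. Include $J_v$ in $\cF$. An edge $e\in N(v)$ with $\lc(e)\ge J_v-\beta$ satisfies $J_e+\lc(e)>J_v$, so it is not the minimizer in \eqref{eq:argmin} for large $A$. For any other edge the proof of Lemma~\ref{lem:cavity} applies, taking $J_e$ slightly below $J_v-\lc(e)$ and the weights $J_f$ large. The rest is unchanged.
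\end{rem}

\begin{rem}[Uniform weights]
Theorem~\ref{thm:strong} also holds for i.i.d.\ weights without atoms whose support is a bounded interval $[a,b]$ with $a\le0$. This includes the Uniform$(0,1)$ case raised in \cite[Section 7]{KR}. To see this, put $T:=b+\min_{x\in N(v)}\lc(x)$. By \eqref{eq:lower}, almost surely $a<T\le b$. Call $x\in N(v)$ \emph{relevant} if $a+\lc(x)<T$, which is an $\cF$-measurable condition.

In the proof of Lemma~\ref{lem:cavity}, replace \eqref{eq:E2} by $J_f+\lc(f)>J_v$. The vertex $v$ is still not settled on $\cE$. If $e$ is relevant and $\lc(e)<\uc(e)$, then the new open set meets $(a,b)^{N(v)}$: take $J_v$ slightly below $T$, then $J_e$ slightly below $J_v-\lc(e)\in(a,b)$, and each $J_f$ close to $b$. So almost surely $J_x+c_A(x)$ converges for every relevant $x$, and the limits are distinct. A minimizer of $\lc$ is relevant and its limit is less than $T$, whereas $J_x+\lc(x)>T$ for every irrelevant $x$. Hence the minimizer in \eqref{eq:argmin} is again the same for all large $A$.
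\end{rem}

\section{Open Questions}\label{sec:open}

Lemma~\ref{lem:monomer} holds for every law without atoms. To pass to dimers, however, we needed to be able to create a monomer at $v$ by changing only the weights in $N(v)$.

\begin{question}
Is every edge of $\Z^d$ almost surely settled, for every weight distribution without atoms?
\end{question}

The two extremal boundary conditions in Lemma~\ref{lem:count} exist because $\Z^d$ is bipartite.

\begin{question}
Under \eqref{eq:A}, does the triangular lattice almost surely have exactly one ground state?
\end{question}

\end{document}
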